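\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ben}{\mathbb N}
\newcommand{\bez}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Lifting restricted versions of Gallai's Theorem\\ to the Hales-Jewett Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For which sets $B\subseteq\ben$ does the Hales-Jewett Theorem remain true when the number of occurrences of the variable is required to lie in $B$? Hindman, Strauss, and Zamboni showed that sets of finite sums have this property. A necessary condition is that Gallai's Theorem, the commutative counterpart of the Hales-Jewett Theorem, hold with differences from $B$. We show that this condition is sufficient whenever it is witnessed in intervals $[D,KD]$ with $D$ large compared to $K$. No arithmetic structure is assumed of $B$. In particular, the two properties are equivalent for every set closed under multiplication by some integer greater than $1$. They are equivalent for all sets if the alphabet has at most three letters, or if the number of occurrences is replaced by a homomorphism onto an abelian group.

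It follows that the compact subsemigroup of $\beta\ben$ attached to the Hales-Jewett Theorem agrees, on the closure of the smallest ideal, with the set of ultrafilters attached to Gallai's Theorem. We end by answering two questions of Hindman, Strauss, and Zamboni.
\end{abstract}

\section{Introduction}

Let $\A$ be a finite nonempty alphabet and let $S_0$ be the free semigroup over $\A$. For $n\in\ben$, $S_n$ consists of the words over $\A\cup\{v_1,\ldots,v_n\}$ in which each of the variables $v_i$ appears. When $n=1$ we write $v$ for $v_1$. The number of occurrences of a letter $a$ in $w$ is $|w|_a$, and $w(u_1,\ldots,u_n)$ is obtained by substituting $u_i$ for $v_i$. We write $[k]=\{1,\ldots,k\}$. Throughout, $k\geq2$, and $\A=\{a_1,\ldots,a_k\}$ unless we say otherwise.

\begin{theorem}[A. Hales and R. Jewett]\label{HJ}
Whenever $S_0$ is finitely colored, there is some $w\in S_1$ for which $w(a_1),\ldots,w(a_k)$ have the same color.
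\end{theorem}
\begin{proof}\cite[Theorem 1]{HJ}.\end{proof}

The usual proofs give little control of $|w|_v$. The subject of \cite{HSZ} is the extent to which this number can be made to satisfy a Ramsey-theoretic requirement of its own. We write $FS(\langle x_n\rangle_{n=1}^\infty)$ for the set of sums of finitely many terms of a sequence, with distinct indices.

\begin{theorem}[N. Hindman, D. Strauss, and L. Zamboni]\label{HSZ}
Given any sequence $\langle x_n\rangle_{n=1}^\infty$ in $\ben$, the word in Theorem \ref{HJ} may be chosen with $|w|_v\in FS(\langle x_n\rangle_{n=1}^\infty)$.
\end{theorem}
\begin{proof}\cite[Corollary 2.5]{HSZ}.\end{proof}

The Polynomial Hales-Jewett Theorem \cite{BL2} supplies further admissible sets, such as the squares. These results depend on the particular algebraic form of the set. Our aim is a criterion which does not.

\begin{definition}
Let $G$ be an abelian group. For $d\in G$, let $de_j\in G^k$ have entry $d$ in position $j$ and $0$ elsewhere. The sum of the entries of $x\in G^k$ is $\sigma(x)$.
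\begin{itemize}
\item[(a)] A {\it corner with difference $d$\/} is a set $\{x+de_j:j\in[k]\}\subseteq G^k$.
\item[(b)] A set $B\subseteq G$ is {\it $(k,r)$-Gallai\/} if every $r$-coloring of $G^k$ has a monochromatic corner with difference in $B$.
\item[(c)] A set $B\subseteq\ben$ is {\it $(k,r)$-HJ\/} if for every $r$-coloring of $S_0$ there is $w\in S_1$ with $|w|_v\in B$ and $\{w(a_j):j\in[k]\}$ monochromatic.
\item[(d)] A set is {\it $k$-Gallai\/} or {\it $k$-HJ\/} if it has the corresponding property for all $r$.
\end{itemize}
For subsets of $\ben$ we take $G=\bez$.
\end{definition}

In dynamical language, the $k$-Gallai subsets of $\bez$ are the sets of topological recurrence for $k-1$ commuting transformations. The following is our main result.

\begin{theorem}\label{main}
\leavevmode
\begin{itemize}
\item[(1)] Every $(k,r)$-HJ set is $(k,r)$-Gallai.
\item[(2)] For all $k$ and $r$ there exist $k'$ and $r'$ with the following property. For every $K\in\ben$ and all sufficiently large $D\in\ben$, every $(k',r')$-Gallai subset of $[D,KD]$ is $(k,r)$-HJ.
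\item[(3)] Let $B\subseteq\ben$. Assume that for each $r$ there exists $K$ such that $B\cap[D,KD]$ is $(k,r)$-Gallai for infinitely many $D$. Then $B$ is $k$-HJ.
\end{itemize}
\end{theorem}

The point of (2) is that $k'$ and $r'$ do not depend on $K$, while $[D,KD]$ has $(k',r')$-Gallai subsets as soon as $K$ is large. The point of (3) is that there is no loss in $k$. Statement (1) is immediate: color a word by the color of its vector of letter counts, and note that the vectors of $w(a_1),\ldots,w(a_k)$ form a corner with difference $|w|_v$. The theorem thus says that at a single large scale the order of the letters creates no obstruction beyond the commutative ones.

\begin{corollary}\label{dilate}
Let $B\subseteq\ben$.
\begin{itemize}
\item[(1)] If $B$ is $k$-Gallai and $C\subseteq\ben$ is infinite, then $\{bc:b\in B,\ c\in C\}$ is $k$-HJ.
\item[(2)] If $aB\subseteq B$ for some integer $a\geq2$, then $B$ is $k$-HJ if and only if it is $k$-Gallai.
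\end{itemize}
\end{corollary}

The Gallai property cannot in general be tested on nilsystems alone: Alweiss \cite{A} has constructed a set of nil-Bohr recurrence which is not a set of multiple recurrence. We also point out what is not proved here. For $k\geq4$ we do not know whether a $k$-Gallai set must be $k$-HJ when its recurrence comes only from combining unboundedly many scales. (See Question \ref{open}.)

In Section \ref{secgroup} we replace $S_0$ by a free group and settle the case $k\leq3$. In Section \ref{secsym} we construct symmetric words, and in Section \ref{secmain} we prove Theorem \ref{main}. Section \ref{sechom} treats homomorphisms from $S_n$ to abelian groups. Section \ref{seccpt} concerns the compact semigroups of \cite{HSZ} and the questions asked about them there.

Three of our tools have antecedents. Lemmas \ref{transfer} and \ref{correct} are in the line of an argument of Blass from \cite{BBH}; to the best of our recollection, a passage from ultrafilters to identities in a group is also used in \cite{O}. Symmetrizing while keeping the variables equally frequent is an idea from Euclidean Ramsey Theory \cite{K,LRW}. We use Theorem \ref{sym} only as a tool and claim no priority for it. Finally, encoding a corner by $k$ functions, the $j$'th of which ignores the $j$'th coordinate, is the device of \cite{CFL}.

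We use the algebra of the Stone-\v Cech compactification $\beta S$ of a discrete semigroup $S$, for which \cite[Part I]{HS} is a reference. The points of $\beta S$ are the ultrafilters on $S$, and $\overline Z=\{p:Z\in p\}$. Right translations of $\beta S$ are continuous, as are left translations by members of $S$. Homomorphisms between discrete semigroups extend to continuous homomorphisms, denoted by the same letter. If $p$ is a minimal idempotent of a compact right topological semigroup $V$, then $Vp$ is a compact minimal left ideal and $pVp$ is a group. Below any idempotent there is a minimal one, where $q\leq p$ means $q=qp=pq$. If $S$ is finitely colored, the {\it color\/} of $p\in\beta S$ is that of the color class which belongs to $p$.

\begin{lemma}\label{blass}
Let $S$ be a subsemigroup of $T$ and let $\nu:T\to S$ be a homomorphism fixing $S$ pointwise. If $p$ is a minimal idempotent of $\beta S$ and $q\leq p$ is an idempotent of $\beta T$, then $\nu(q)=p$.
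\end{lemma}
\begin{proof} $\nu(q)$ is an idempotent of $\beta S$ and $\nu(q)\leq\nu(p)=p$.\end{proof}

\section{Passing to a group}\label{secgroup}

Let $F$ be the free group on $a_1,\ldots,a_k$. A {\it positive word\/} is a formal product of members of $F$ and of variables, in which no variable is inverted.

\begin{definition}
Let $t=(a_1,\ldots,a_k;1)\in F^k\times\bez$, and identify $h\in F$ with $(h,\ldots,h;0)$. Then $\Gamma$ is the subgroup, and $\Gamma^+$ the subsemigroup, of $F^k\times\bez$ generated by $F\cup\{t\}$. We call the first $k$ coordinates of an element its {\it entries\/} and the last its {\it degree}.
\end{definition}

The members of $\Gamma^+$ of degree $d$ are thus the elements $(w(a_1),\ldots,w(a_k);d)$, where $w=h_0vh_1\cdots vh_d$ and each $h_i\in F$. The next lemma says that constants may be inverted at no cost.

\begin{lemma}\label{transfer}
For each $r$-coloring of $S_0$ there is an $r$-coloring of $F$ with the following property. If some member of $\Gamma^+$ of degree $d\geq1$ has monochromatic entries, then there is $w\in S_1$ with $|w|_v=d$ and $\{w(a_j):j\in[k]\}$ monochromatic.
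\end{lemma}

\begin{proof}
Pick a minimal idempotent $p\in\beta S_0$. Let $\theta$ be the homomorphism from $F$ to the group $p(\beta S_0)p$ with $\theta(a_j)=pa_jp$, and give $h\in F$ the color of $\theta(h)$. Suppose that the elements $h_0a_jh_1\cdots a_jh_d$ for $j\in[k]$ all have the color of the class $Z\subseteq S_0$. In $\beta(S_0\cup S_1)$ let
$$z=\theta(h_0)\,v\,\theta(h_1)\cdots v\,\theta(h_d)\,.$$
Let $\nu_j(w)=w(a_j)$ and $\tau(w)=|w|_v$. Then $\tau(z)=d$. Since $\theta(h_i)=p\theta(h_i)p$, we have $\nu_j(z)=\theta(h_0a_jh_1\cdots a_jh_d)\in\overline Z$. So $\tau^{-1}[\{d\}]\cap\bigcap_{j=1}^k\nu_j^{-1}[Z]$ is a member of $z$, and is therefore nonempty.
\end{proof}

\begin{theorem}\label{three}
If $k\leq3$, a subset of $\ben$ is $(k,r)$-HJ if and only if it is $(k,r)$-Gallai.
\end{theorem}

\begin{proof}
Let $k=3$ and color $F$ as in Lemma \ref{transfer}. Give $x\in\bez^3$ the color of $\varphi(x)=(a_1a_2^{-1})^{x_1}(a_3a_2^{-1})^{x_3}$. The positive word
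$$w=(a_1a_2^{-1})^{x_1}(va_2^{-1})^d(a_3a_2^{-1})^{x_3}$$
satisfies $w(a_j)=\varphi(x+de_j)$ for each $j$. Hence a monochromatic corner with difference $d\in\ben$ yields a member of $\Gamma^+$ of degree $d$ with monochromatic entries. For $k=2$ omit the last factor. The converse is Theorem \ref{main}(1).
\end{proof}

For larger $k$ we shall attach to $x$ a $k$-tuple of group elements instead of the single element $\varphi(x)$. The following lemma makes such tuples monochromatic using only finitely many corrections.

\begin{lemma}\label{correct}
Let $\mathcal G$ be a finitely colored group and let $\Lambda$ be a subgroup of $\mathcal G^k$ which contains the diagonal. There exist $E\subseteq\mathcal G$ and a finite set $H\subseteq\Lambda$ such that
\begin{itemize}
\item[(1)] every finite subset of $E$ has a monochromatic right translate, and
\item[(2)] for each $y\in\Lambda$ there is $\gamma\in H$ with $\gamma y\in E^k$.
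\end{itemize}
\end{lemma}

\begin{proof}
Identify $\mathcal G$ with the diagonal, so that each projection $\pi_j:\Lambda\to\mathcal G$ fixes $\mathcal G$. Pick a minimal idempotent $p\in\beta\mathcal G$, a monochromatic $Z\in p$, and a minimal idempotent $q\leq p$ of $\beta\Lambda$. Let $E=\{g\in\mathcal G:g^{-1}Z\in p\}$. Then (1) holds because $p$ is a filter.

By Lemma \ref{blass}, $\pi_j(q)=p$, so $U=\bigcap_{j=1}^k\pi_j^{-1}[\,\overline Z\,]$ is an open neighborhood of $q$. For each $z$ in the minimal left ideal $(\beta\Lambda)q$ we have $q\in(\beta\Lambda)z$, so $\gamma z\in U$ for some $\gamma\in\Lambda$. By compactness, $\gamma$ can always be taken from a fixed finite set $H$. Given $y\in\Lambda$, pick $\gamma\in H$ with $\gamma yq\in U$. Then $\pi_j(\gamma y)p\in\overline Z$ for each $j$, which is (2).
\end{proof}

\section{Symmetric words}\label{secsym}

\begin{theorem}\label{sym}
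Let $n\in\ben$ and let $X$ be a finite subset of $F$. There exist $M\in\ben$ and a positive word $W(v_1,\ldots,v_n)$, in which each variable occurs exactly $M$ times, which defines a symmetric function on $X^n$.
\end{theorem}

\begin{proof}
We use induction on $n$, for all $X$ at once. If $n=1$, let $W=v_1$. Now let $n\geq2$. Call an $n$-tuple $(W_1,\ldots,W_n)$ of positive words in $v_1,\ldots,v_n$ a {\it system\/} if
\begin{itemize}
\item[(i)] all $n$ variables occur the same positive number of times in $W_1\cdots W_n$, and
\item[(ii)] the map $x\mapsto(W_1(x),\ldots,W_n(x))$ from $X^n$ to $F^n$ commutes with permutations of the coordinates.
\end{itemize}
For example, $(v_1,\ldots,v_n)$ is a system. Pick a system which maximizes the number of triples $(x,i,j)\in X^n\times[n]^2$ with $W_i(x)=W_j(x)$. If all triples have this property, then by (ii) each $W_i$ is symmetric on $X^n$, and $W_1\cdots W_n$ is as required.

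Otherwise, by (ii), there is $x\in X^n$ such that the values $b_i=W_i(x)$ satisfy $b_1\neq b_2$. Let $Y$ be the finite set of all values taken by $W_1,\ldots,W_n$ on $X^n$. By the induction hypothesis pick a positive word $U$ in $n-1$ variables, each occurring $M'$ times, which is symmetric on $Y^{n-1}$. Put $u(v)=U(v,b_3,\ldots,b_n)$ and define
$$W_i'=u(W_i)\;u(b_1)^{-1}\;U(W_1,\ldots,W_{i-1},W_{i+1},\ldots,W_n)\,.$$
This is a positive word, since $u(b_1)\in F$. Each $W_j$ is used exactly $M'$ times in each $W_i'$, so (i) holds for $(W_1',\ldots,W_n')$. The symmetry of $U$ gives (ii). It also shows that $W'_i$ and $W'_j$ agree at every point of $X^n$ at which $W_i$ and $W_j$ agree. But in addition
$$W_1'(x)=u(b_1)u(b_1)^{-1}u(b_2)=u(b_2)u(b_1)^{-1}u(b_1)=W_2'(x)\,,$$
contradicting the choice of the system.
\end{proof}

The corrections of Lemma \ref{correct} will involve $t^{-1}$. We see now that finitely many of them have a common denominator.

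\begin{corollary}\label{ore}
If $H$ is a finite subset of $\Gamma$, there is $u\in\Gamma^+$ with $Hu\subseteq\Gamma^+$.
\end{corollary}

\begin{proof}
We first show that $t\Gamma^+\cap b\Gamma^+\neq\emptyset$ for each $b\in\Gamma^+$. Apply Theorem \ref{sym} with $n=2$ to the set of entries of $t$ and $b$. After deleting an initial constant and possibly exchanging the variables, we may assume that $W$ begins with $v_1$. The elements $W(t,b)\in t\Gamma^+$ and $W(b,t)\in b\Gamma^+$ have the same entries and the same degree, so they are equal.

Next, for each $\gamma\in\Gamma$ there is $u\in\Gamma^+$ with $\gamma u\in\Gamma^+$. We prove this by induction on the length of $\gamma$ as a product of members of $F\cup\{t,t^{-1}\}$. Let $\gamma=s\gamma'$ with $s\in F\cup\{t,t^{-1}\}$, and pick $u\in\Gamma^+$ with $b=\gamma'u\in\Gamma^+$. If $s\neq t^{-1}$, then $\gamma u\in\Gamma^+$. If $s=t^{-1}$, pick $b'\in\Gamma^+$ with $bb'\in t\Gamma^+$; then $\gamma ub'\in\Gamma^+$.

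Finally, if $H=\{\gamma_1,\ldots,\gamma_l\}$, successively pick $u_i\in\Gamma^+$ with $\gamma_iu_1\cdots u_i\in\Gamma^+$, and let $u=u_1\cdots u_l$.
\end{proof}

\section{Lifting corners to lines}\label{secmain}

A {\it line\/} in $[k]^m$ with {\it wildcard set\/} $\alpha\neq\emptyset$ is a sequence $\rho(1),\ldots,\rho(k)$ of points which agree outside of $\alpha$ and satisfy $\rho(j)_i=j$ for $i\in\alpha$.

In the following construction each integer is divided by a large number $L$. The quotients are bounded, so a symmetric word can handle them. The remainders are unbounded, but they are nonnegative and can be used as exponents.

\begin{lemma}\label{lift}
Let $m,K\in\ben$. For all sufficiently large $D\in\ben$ there are elements $y(x,\rho)\in F$, defined for $\rho\in[k]^m$ and for all $x=(x^1,\ldots,x^m)\in(\bez^k)^m$ with coordinates in $[-KD,KD]$, such that the following hold.
\begin{itemize}
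\item[(1)] For each $i\in[m]$, $y(x,\rho)$ does not depend on the coordinate $x^i_{\rho_i}$.
\item[(2)] Let $\rho(1),\ldots,\rho(k)$ be a line with wildcard set $\alpha$ and let $d=\sum_{i\in\alpha}\sigma(x^i)$. Then $\big(y(x,\rho(1)),\ldots,y(x,\rho(k));d\big)$ is in $\Gamma$. If $d\geq D/2$, it is in $\Gamma^+$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q=km(4kmK+1)$, $n_0=k^2Q$, and $n=kn_0$. Pick $M$ and $W$ as guaranteed by Theorem \ref{sym} for $n$ and $X=\{a_1,\ldots,a_k\}$. Let $D\geq4kmM$, and pick a multiple $L$ of $M$ with
$$\frac D{4km}\leq L\leq\frac D{2km}\,.$$
Replacing $W$ by its power $W^{L/M}$, we may assume that each variable occurs $L$ times in $W$. For $b\in\bez^k$ with $\sigma(b)=0$ and each $b_l\geq-n_0$, let $\varphi(b)$ be the value of $W$ at any $n$-tuple which has $n_0+b_l$ terms equal to $a_l$ for each $l$.

For $q\in\bez^k$ with each $|q_l|\leq(k+1)Q$, let
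$$f(q)=\big(\varphi(\sigma(q)e_1-q),\ldots,\varphi(\sigma(q)e_k-q);\,L\sigma(q)\big)\,.$$
The vector $\sigma(q)e_j-q$ does not depend on $q_j$, so neither does the $j$'th entry of $f(q)$. If $\sigma(q)\geq0$, then $f(q)\in\Gamma^+$. Indeed, in $W$ substitute $a_l$ for $n_0-q_l$ of the variables, for each $l$, and substitute $v$ for the remaining $\sigma(q)$ variables.

We claim that $f(q)\in\Gamma$ whenever each $|q_l|\leq Q$, whatever the sign of $\sigma(q)$. Write $(\partial_jg)(q)=g(q+kQe_j)g(q)^{-1}$. Then $(\partial_k\cdots\partial_1f)(q)$ is the identity of $F^k\times\bez$. For its $j$'th entry remains independent of $q_j$ under $\partial_1,\ldots,\partial_{j-1}$ and becomes trivial when $\partial_j$ is applied, while its degree becomes $0$ after two steps. On the other hand, this element is a product in which each $f(q+kQ\sum_{j\in J}e_j)$ for $J\subseteq[k]$ appears exactly once, with exponent $\pm1$. When $J\neq\emptyset$ the argument has nonnegative sum, so that factor lies in $\Gamma$. Hence so does the remaining factor, and the claim follows.

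Given $x$, write $x^i=Lq^i+z^i$ with $q^i\in\bez^k$ and $z^i\in\{0,\ldots,L-1\}^k$. Then $|q^i_l|\leq4kmK+1$. Let
$$\lambda_i(v)=(va_1^{-1})^{z^i_1}(va_2^{-1})^{z^i_2}\cdots(va_k^{-1})^{z^i_k}$$
and define
$$y(x,\rho)=\lambda_1(a_{\rho_1})\cdots\lambda_m(a_{\rho_m})\cdot\varphi\Big(\sum_{i=1}^m\big(\sigma(q^i)e_{\rho_i}-q^i\big)\Big)\,.$$
Since $\lambda_i(a_j)$ does not depend on $z^i_j$, and $\sigma(q^i)e_j-q^i$ does not depend on $q^i_j$, conclusion (1) holds.

Consider a line as in (2), and for $i\notin\alpha$ let $\rho_i$ be the common value of the $\rho(j)_i$. Along the line, the products $\lambda_1\cdots\lambda_m$ are the entries of a member of $\Gamma^+$ of degree $\sum_{i\in\alpha}\sigma(z^i)$. The values of $\varphi$ are the entries of $f(q)$, where
$$q=\sum_{i\in\alpha}q^i-\sum_{i\notin\alpha}\big(\sigma(q^i)e_{\rho_i}-q^i\big)\,.$$
Each $|q_l|\leq Q$, so $f(q)\in\Gamma$. Its degree is
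$$L\sigma(q)=L\sum_{i\in\alpha}\sigma(q^i)=d-\sum_{i\in\alpha}\sigma(z^i)\geq d-kmL\geq d-D/2\,.$$
So the two degrees add up to $d$, and $f(q)\in\Gamma^+$ when $d\geq D/2$.
\end{proof}

\begin{lemma}\label{box}
Let $N\in\ben$ and let $B\subseteq[N]$ be $(k,2^kr)$-Gallai. For every $r$-coloring of $\{0,\ldots,N-1\}^k$ there exist $x$ in this box and $d\in B$ such that the corner $\{x+de_j:j\in[k]\}$ lies in the box and is monochromatic.
\end{lemma}

\begin{proof}
Color $x\in\bez^k$ by the color of its residue modulo $N$ together with the parities of the numbers $\lfloor x_l/N\rfloor$. Take a monochromatic corner $\{x+de_j:j\in[k]\}$ with $d\in B$. For each $l$, both $x_l$ and $x_l+d$ occur as $l$'th coordinates of its points. So $\lfloor x_l/N\rfloor$ and $\lfloor(x_l+d)/N\rfloor$ have the same parity and differ by at most $1$. They are therefore equal, and we may reduce $x$ modulo $N$.
\end{proof}

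\begin{proof}[Proof of Theorem \ref{main}(2)]
By the finite form of Theorem \ref{HJ}, pick $m$ such that every $r$-coloring of $[k]^m$ has a monochromatic line. Let $k'=km$ and $r'=2^{km}r^{k^m}$. Given $K$, let $D$ be large enough for Lemma \ref{lift} with $(k+2)K$ in place of $K$. Let $B\subseteq[D,KD]$ be $(k',r')$-Gallai, let $S_0$ be $r$-colored, and color $F$ as in Lemma \ref{transfer}.

For $x=(x^1,\ldots,x^m)\in\{0,\ldots,KD-1\}^{km}$, define $V(x)\in(\bez^k)^m$ by $V(x)^i=\sigma(x^i)e_k-x^i$. Note that $\sigma(V(x)^i)=0$. Let $\psi_x$ be the $r$-coloring of $[k]^m$ which gives $\rho$ the color of $y(V(x),\rho)$. By Lemma \ref{box}, in dimension $km$, there exist $x$ and $d\in B$ such that all the points $x+de_{i,j}$, for $i\in[m]$ and $j\in[k]$, determine the same coloring $\psi$.

Pick a line $\rho(1),\ldots,\rho(k)$ on which $\psi$ is constant, and pick $i$ in its wildcard set $\alpha$. Let $X=V(x)+de_{i,k}$. Then $V(x+de_{i,j})=X-de_{i,j}$ and $\rho(j)_i=j$, so by Lemma \ref{lift}(1),
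$$y(X,\rho(j))=y\big(V(x+de_{i,j}),\rho(j)\big)\,.$$
The right side has color $\psi(\rho(j))$, which does not depend on $j$. Also $\sum_{l\in\alpha}\sigma(X^l)=d\geq D$. By Lemma \ref{lift}(2), these $k$ elements are the entries of a member of $\Gamma^+$ of degree $d$. Lemma \ref{transfer} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $S_0$ be finitely colored and color $F$ as in Lemma \ref{transfer}. Let $\Lambda$ be the group of elements of $\Gamma$ of degree $0$, regarded as a subgroup of $F^k$. Pick $E$ and $H$ as in Lemma \ref{correct}. By Corollary \ref{ore} pick $u\in\Gamma^+$ with $Hu\subseteq\Gamma^+$, and let $c$ be the degree of $u$.

Pick $K$ as in the hypothesis for $r=2^k|H|$. Pick $D\geq2c$ such that $B\cap[D,KD]$ is $(k,r)$-Gallai and Lemma \ref{lift} applies with $m=1$ and with $(k+2)K$ in place of $K$. For $X\in\bez^k$ in the range of that lemma, write
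$$Y(X)=\big(y(X,1),\ldots,y(X,k);\sigma(X)\big)\in\Gamma\,.$$

For $x\in\{0,\ldots,KD-1\}^k$ let $V(x)=(\sigma(x)-c)e_k-x$. Then $\sigma(V(x))=-c$, so $uY(V(x))\in\Lambda$. Color $x$ by some $\gamma\in H$ for which all entries of $\gamma uY(V(x))$ lie in $E$. By Lemma \ref{box} there is a corner $\{x+de_j:j\in[k]\}$, with $d\in B\cap[D,KD]$, all of whose points have the same color $\gamma$.

Let $X=V(x)+de_k$. Then $\sigma(X)=d-c\geq D/2$, so $Y(X)\in\Gamma^+$. Thus $\ell=(\gamma u)Y(X)$ is a member of $\Gamma^+$ of degree $d$. Since $V(x+de_j)=X-de_j$, the $j$'th entry of $\ell$ equals the $j$'th entry of $\gamma uY(V(x+de_j))$, and so it lies in $E$. By Lemma \ref{correct}(1) there is $h\in F$ such that $\ell h$ has monochromatic entries. Lemma \ref{transfer} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dilate}]
Given $r$, pick by compactness a finite $(k,r)$-Gallai set $B_0\subseteq B$. For $c\in C$, the set $cB_0$ is $(k,r)$-Gallai and is contained in $[c,c\max B_0]$. So Theorem \ref{main}(3) gives (1). For (2), let $C$ be the set of powers of $a$, and use Theorem \ref{main}(1) for the converse.
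\end{proof}

Theorem \ref{main} also applies to sequences of moderate growth for which a positive proportion of the terms are known to be differences of monochromatic corners.

\begin{corollary}
Let $\langle b_n\rangle_{n=1}^\infty$ be an increasing sequence in $\ben$ with $b_{2n}/b_n$ bounded. Assume that for each $r$ there is $\epsilon>0$ such that, for infinitely many $N$, every $r$-coloring of $\bez^k$ has a monochromatic corner with difference $b_n$ for at least $\epsilon N$ values of $n\leq N$. Then $\{b_n:n\in\ben\}$ is $k$-HJ.
\end{corollary}

\begin{proof}
For these $N$, the set $\{b_n:\epsilon N\leq n\leq N\}$ is $(k,r)$-Gallai. The ratio of its largest and smallest members is bounded independently of $N$.
\end{proof}

\section{Homomorphisms to abelian groups}\label{sechom}

In this section $\A$ is any finite nonempty alphabet. Let $G$ be an abelian group, let $g_1,\ldots,g_n\in G$, and define
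$$\tau(w)=\textstyle\sum_{i=1}^n|w|_{v_i}\,g_i$$
for $w\in S_0\cup S_n$. It is shown in \cite[Section 3]{HSZ} that all of the homomorphisms from $S_n$ to $G$ which are there called $S_0$-independent have this form. By a {\it retraction\/} we mean a homomorphism from $S_0\cup S_n$ to $S_0$ which fixes $S_0$ pointwise. These are the $S_0$-preserving homomorphisms of \cite{HSZ}, extended by the identity on $S_0$.

\begin{theorem}\label{hom}
Let $\nu_1,\ldots,\nu_k$ be retractions, and let $e\in\beta G$ be an idempotent with $G+e\subseteq\tau[\beta S_n]$. For every finite coloring of $S_0$ there is a finite coloring of $G^k$ with the following property. If $d$ is the difference of a monochromatic corner and $C\in e$, then there is $w\in S_n$ with $\tau(w)\in d+C$ and $\{\nu_j(w):j\in[k]\}$ monochromatic.
\end{theorem}

\begin{proof}
We start as in the proof of \cite[Theorem 2.4]{HSZ}. Let $p$ be a minimal idempotent of $\beta S_0$ and let $T=\{z\in\beta S_n:\tau(z)=e\}$. Then $T$ is a compact semigroup with left ideal $Tp$ and right ideal $pT$. Pick a minimal idempotent $q$ of $T$ in $Tp\cap pT$. Then $q\leq p$, so $\nu_j(q)=p$ for each $j$.

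Let $\mathcal G$ be the group $p(\beta S_0)p$, colored by the colors of its ultrafilters. For $x\in G$ let
$$\Lambda_x=\big\{(\nu_1(z),\ldots,\nu_k(z)):z\in q(\beta S_n)q\hbox{ and }\tau(z)=x+e\big\}\subseteq\mathcal G^k\,.$$
Since $G$ lies in the center of $\beta G$, each $\Lambda_x$ is nonempty and $\Lambda_x\Lambda_{x'}\subseteq\Lambda_{x+x'}$. The set $\Lambda_0$ is a homomorphic image of the group $qTq$. Taking $z=qhq$ with $h\in\mathcal G$ shows that it contains the diagonal. Pick $E$ and $H$ for $\Lambda_0$ as in Lemma \ref{correct}.

Multiplying by a diagonal element, we may pick for $l\in[k]$ and $x\in G$ some $t_l(x)\in\Lambda_x$ whose $l$'th entry is the identity. For $X\in G^k$ let $Y(X)=t_1(X_1)\cdots t_k(X_k)\in\Lambda_{\sigma(X)}$. The $j$'th entry of $Y(X)$ does not depend on $X_j$. Color $x\in G^k$ by some $\gamma\in H$ with $\gamma Y(\sigma(x)e_k-x)\in E^k$.

Assume that each $x+de_j$ has color $\gamma$, and let $X=(\sigma(x)+d)e_k-x$. Then $\gamma Y(X)\in\Lambda_d$. Its $j$'th entry is that of $\gamma Y(X-de_j)$, and so lies in $E$. After a right translation by a diagonal element we obtain a monochromatic member of $\Lambda_d$. That is, we have $z\in\beta S_n$ and a color class $Z$ with $\tau(z)=d+e$ and each $\nu_j(z)\in\overline Z$. Then $\tau^{-1}[d+C]\cap\bigcap_{j=1}^k\nu_j^{-1}[Z]\in z$.
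\end{proof}

When $\tau$ is surjective, as it is for $\tau(w)=|w|_{v_1}-|w|_{v_2}$, we obtain a complete characterization with no restriction on scales.

\begin{corollary}\label{onto}
Assume that $\tau[S_n]=G$ and let $B\subseteq G$. The following statements are equivalent.
\begin{itemize}
\item[(a)] $B$ is $k$-Gallai for every $k$.
\item[(b)] For every finite alphabet $\A$ and every finite coloring of $S_0$, there is $w\in S_n$ with $\tau(w)\in B$ and $\{w(\vec x):\vec x\in\A^n\}$ monochromatic.
\end{itemize}
\end{corollary}

\begin{proof}
That (a) implies (b) is the case $e=0$ of Theorem \ref{hom}. For the converse let $\A=[n]\times[k]$, let $\pi:S_0\to G^k$ be the homomorphism with $\pi(i,j)=g_ie_j$, and pull back a given coloring of $G^k$ by $\pi$. The images under $\pi$ of the words $w\big((1,j),\ldots,(n,j)\big)$ for $j\in[k]$ form a corner with difference $\tau(w)$.
\end{proof}

Theorem \ref{HSZ} is the case $d=0$ of the next corollary.

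\begin{corollary}\label{shift}
Let $|\A|=k$ and let $S_0$ be finitely colored. There is a finite coloring of $\bez^k$ such that, whenever $d$ is the difference of a monochromatic corner and $\langle x_n\rangle_{n=1}^\infty$ is a sequence in $\ben$, some $w\in S_1$ with monochromatic instances has $|w|_v\in d+FS(\langle x_n\rangle_{n=1}^\infty)$.
\end{corollary}

\begin{proof}
Theorem \ref{hom} applies to $\tau(w)=|w|_v$ and to any idempotent $e\in\beta\ben$, and each set $FS(\langle x_n\rangle_{n=1}^\infty)$ belongs to such an idempotent by \cite[Lemma 5.11]{HS}. We need only check that the coloring of $\bez^k$ can be chosen independently of $e$.

Fix $p$, and let $\theta:F\to\mathcal G$ be as in the proof of Lemma \ref{transfer}. Let $\Lambda'_x\subseteq\mathcal G^k$ be the image under $\theta$ of the set of members of $\Gamma$ of degree $x$. Carry out the last two paragraphs of the preceding proof with $\Lambda'_x$ in place of $\Lambda_x$, taking $E$ and $H$ for $\Lambda'_0$. This gives one coloring of $\bez^k$ for which each monochromatic corner with difference $d$ yields a monochromatic member of $\Lambda'_d$.

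It remains to see that $\Lambda'_d\subseteq\Lambda_d$ for every $e$. Taking $z=qvq$ shows that $s=(\theta(a_1),\ldots,\theta(a_k))\in\Lambda_1$. For any $s'\in\Lambda_{-1}$ we have $s^{-1}=s'(ss')^{-1}\in\Lambda_{-1}\Lambda_0\subseteq\Lambda_{-1}$. As $\Lambda_0$ contains the diagonal, the inclusion follows.
\end{proof}

\section{Compact subsemigroups of $(\beta\ben)^m$}\label{seccpt}

\begin{definition}
$P_k$ is the set of $p\in\beta\ben$ all of whose members are $k$-HJ, and $G_k$ is the set of $p\in\beta\ben$ all of whose members are $k$-Gallai.
\end{definition}

Thus $P_k$ is the compact semigroup of \cite[Corollary 4.8]{HSZ} for one variable and $k$ letters. The $k$-HJ sets form a partition regular family, as one sees by taking products of colorings. So by \cite[Theorem 3.11]{HS} each of them belongs to some member of $P_k$.

\begin{theorem}\label{PG}
We have $P_k\subseteq G_k$, with equality if $k\leq3$. Let $p\in G_k$.
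\begin{itemize}
\item[(1)] For every $q\in\beta\ben\setminus\ben$, the product $p\cdot q$ in $(\beta\ben,\cdot)$ is in $P_k$.
\item[(2)] If every member of $p$ contains a set of the form $d+FS(\langle x_n\rangle_{n=1}^\infty)$, then $p\in P_k$.
\end{itemize}
In particular, $P_k\cap c\ell K(\beta\ben)=G_k\cap c\ell K(\beta\ben)$, where $K(\beta\ben)$ is the smallest ideal of $(\beta\ben,+)$.
\end{theorem}

\begin{proof}
The first sentence follows from Theorems \ref{main}(1) and \ref{three}.

(1) Let $B\in p\cdot q$ and $r\in\ben$. Pick a finite $(k,r)$-Gallai subset $B_0$ of $\{b:b^{-1}B\in q\}$. Then $cB_0\subseteq B$ for each $c$ in the infinite set $\bigcap_{b\in B_0}b^{-1}B$, so Theorem \ref{main}(3) applies.

(2) Let $S_0$ be finitely colored, and let $R$ be the set of values $|w|_v$ for words $w\in S_1$ with monochromatic instances. Let $Q$ be the set of positive differences of monochromatic corners for the coloring of Corollary \ref{shift}. Then $Q\in p$, because $\ben\setminus Q$ is not $k$-Gallai. Suppose that $Q\setminus R$ contains some $d+FS(\langle x_n\rangle_{n=1}^\infty)$. Then $d+x_1\in Q$, so $d+x_1+FS(\langle x_n\rangle_{n=2}^\infty)$ meets $R$, a contradiction. Thus $Q\setminus R\notin p$, so $R\in p$, and every member of $p$ meets $R$.

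Finally, each member of a point of $c\ell K(\beta\ben)$ is piecewise syndetic. By \cite[Theorem 4.43]{HS} it contains a translate of a central set, and hence of a set of finite sums.
\end{proof}

We turn to the questions in \cite{HSZ}. Let $\A$ be any finite nonempty alphabet, let $M$ be an $m\times m$ rational matrix, and let $\mathcal F$ be a finite nonempty set of retractions of $S_0\cup S_m$. Let $P(M,\mathcal F)$ be the set of $(p_1,\ldots,p_m)\in(\beta\ben)^m$ with the following property: whenever $S_0$ is finitely colored and each $B_i\in p_i$, there is $w\in S_m$ such that $\{\nu(w):\nu\in\mathcal F\}$ is monochromatic and
$$M(|w|_{v_1},\ldots,|w|_{v_m})^{T}\in B_1\times\cdots\times B_m\,.$$

This is the set of \cite[Definition 4.2]{HSZ} for the identity permutation. That definition asks instead that the words $\nu(w)$ lie in an arbitrary piecewise syndetic set $Z$, but the two forms are equivalent. On the one hand, some color class is piecewise syndetic. On the other, let $Z\in z\in K(\beta S_0)$. As in the proof of Lemma \ref{correct}, there is a finite $H\subseteq S_0$ such that each $y\in S_0$ has $syz\in\overline Z$ for some $s\in H$. Color $y$ by such an $s$. If the words $\nu(w)$ all have color $s$, then $\{\nu(swx):\nu\in\mathcal F\}\subseteq Z$ for some $x\in S_0$.

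Let $I$ be the identity matrix. The next theorem answers both parts of \cite[Question 4.10]{HSZ} in the negative.

\begin{theorem}
For no $m$ and $\mathcal F$ is $P(I,\mathcal F)$ the smallest compact subsemigroup of $(\beta\ben)^m$ which contains the idempotents.
\end{theorem}

\begin{proof}
List $\mathcal F$ as $\nu_1,\ldots,\nu_k$, with repetition if necessary. The set $B$ of cubes is $k$-Gallai by the multidimensional polynomial van der Waerden Theorem \cite{BL1}. Since $8B\subseteq B$, it is $k$-HJ. Pick $p\in P_k$ with $B\in p$.

Let $u=v_1\cdots v_m$. Given a coloring of $S_0$, pull it back by the substitution $a_j\mapsto\nu_j(u)$. Take a variable word over $\{a_1,\ldots,a_k\}$ with monochromatic instances in which the number $d$ of occurrences of $v$ lies in a given member of $p$. Replacing each $a_j$ by $\nu_j(u)$ and $v$ by $u$ produces $w\in S_m$ with each $|w|_{v_i}=d$ and with $\{\nu_j(w):j\in[k]\}$ monochromatic. So $(p,\ldots,p)\in P(I,\mathcal F)$.

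Let $J$ be the set of ultrafilters each of whose members contains some $\{x,y,x+y\}$. Then $J$ is compact and contains the idempotents. It is also a semigroup. For if $q,q'\in J$ and $C\in q+q'$, pick such a triple in $\{x:-x+C\in q'\}$, pick a second one in the intersection of the three corresponding translates of $C$, and add the two triples. So $J^m$ is a compact semigroup containing the idempotents of $(\beta\ben)^m$. But $p\notin J$, since no positive cube is a sum of two positive cubes.
\end{proof}

It is asked in \cite[Question 4.11]{HSZ} whether two lower triangular matrices, each positive on the diagonal and nonpositive below it, can give different semigroups. They can.

\begin{theorem}
Let $m=2$, let $a\in\A$, and let $\mathcal F$ consist of the four substitutions of $a$ or $aa$ for $v_1$ and $v_2$. If $M=\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$, then $P(M,\mathcal F)\neq P(I,\mathcal F)$.
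\end{theorem}

\begin{proof}
Fix an irrational $\xi$. By Weyl's equidistribution theorem, inductively pick $z_1<z_2<\cdots$ in $\ben$ so that, modulo $1$, each $\xi z_i^2$ is within $1/200$ of $1/8$ and each $\xi z_iz_j$ with $i\neq j$ is within $1/200$ of $0$. Let $B_1$ be the set of positive differences of terms with odd indices, and let $B_2$ be the corresponding set for even indices. Both are $2$-Gallai by the pigeonhole principle, so by Theorem \ref{three} we may pick $p_i\in P_2$ with $B_i\in p_i$.

To see that $(p_1,p_2)\in P(I,\mathcal F)$, let $C_i\in p_i$ and let $\chi$ be an $r$-coloring of $S_0$. By compactness there is a finite $X\subseteq S_0$, every $r$-coloring of which has a monochromatic pair $\{w_1(a),w_1(aa)\}$ with $|w_1|_v\in C_1$. Pick $w_2$ with $|w_2|_v\in C_2$ and $\chi(xw_2(a))=\chi(xw_2(aa))$ for all $x\in X$. Pick $w_1$ for the coloring $x\mapsto\chi(xw_2(a))$ of $X$. Then $w_1(v_1)w_2(v_2)$ is as required.

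Now divide the circle into ten equal arcs and color $y\in S_0$ by the arc containing $\xi|y|^2$, where $|y|$ is the length of $y$. Let $w\in S_2$ have four instances of the same color and let $d_i=|w|_{v_i}$. The lengths of the instances have the form $l$, $l+d_1$, $l+d_2$, $l+d_1+d_2$. So $2\xi d_1d_2$ is within $1/5$ of $0$ modulo $1$. But if $d_1\in B_1$ and $d_2-d_1\in B_2$, then
$$2\xi d_1d_2=2\xi d_1^2+2\xi d_1(d_2-d_1)$$
is within $16/200$ of $1/2$. Hence $(p_1,p_2)\notin P(M,\mathcal F)$.
\end{proof}

Our results leave the following undecided.

\begin{question}\label{open}
Let $k\geq4$. Is every $k$-Gallai subset of $\ben$ a $k$-HJ set? Equivalently, is $P_k=G_k$?
\end{question}

\end{document}
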